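# One equation for monotone semifree circle actions in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho proved that a closed monotone symplectic six-manifold with a semifree Hamiltonian circle action and an isolated extremum is equivariantly Kähler Fano. We give a short proof that does not classify fixed point data. The Fano threefold is always a torus quotient of a hypersurface $xy=f(z)$, followed by a symplectic cut if an extremum is four-dimensional. A brief supplement removes the hypothesis on the extremum.

## 1. Introduction

**Theorem 1.** *Let $(M,\omega)$ be a closed connected symplectic six-manifold with $c_1(M)=\lambda[\omega]$, $\lambda>0$, and with a semifree Hamiltonian circle action. Suppose that the maximal or the minimal fixed component is a point. Then $M$ is equivariantly symplectomorphic to a Kähler Fano threefold with a holomorphic Hamiltonian circle action.*

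**Previous work.** The theorem is due to Cho [C1]. He enumerates the possible fixed point data using localization, finds a threefold in the Mori–Mukai list for each, and applies a uniqueness theorem of Gonzalez [Go]. Two sequels [C2] remove the hypothesis on the extremum by further enumeration. Kessler and Wardenski [KW] showed that Gonzalez's theorem is false as stated, and proved a corrected version that suffices for Cho's application. The simplest earlier proof I know is [C1] combined with [KW].

**What is new.**

1. One construction (§5) replaces the enumeration, the localization computations and the individual examples. The enumeration is delicate: the table in arXiv:1812.09892 omits a product action on $\mathbb P^1\times\mathbb F_1$ with isolated minimum, spherical maximum and $c_1^3=48$.
2. Uniqueness is proved directly (§4). We use no result of [C1], [C2], [Go] or [KW].
3. The method also recovers the theorem of the two sequels (§6).

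The local analysis in §4 follows Guillemin–Sternberg [GS]. Gluing by connectedness of symplectomorphism groups is an idea of Gonzalez [Go] and McDuff [M2]. Equations like $xy=f$ are familiar from Cox rings of varieties with torus actions [HS].

**Inputs.** We use standard facts about symplectic reduction [GS], toric surfaces [CLS] and holomorphic spheres [MS, HLS]. We also use three four-dimensional theorems, of the kind on which the earlier proof rests. None of them involves circle actions.

**(A)** A symplectic manifold diffeomorphic to a del Pezzo surface $S$ is symplectomorphic to $S$ with a Kähler form. Given two such manifolds, every isometry between their lattices $H^2(\,\cdot\,;\mathbb Z)$ that matches the symplectic classes and the first Chern classes is induced by a symplectomorphism. See [M1, LL] and the account in [Sa, Examples 3.4–3.9].

**(B)** If such a manifold has $b_2\le5$, every symplectomorphism acting trivially on $H^2$ is Hamiltonian [Gr, AM, LLW].

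**(C)** A symplectic surface of degree three in $\mathbb P^2$ is symplectically isotopic to a smooth complex curve [Si].

## 2. Reduced spaces

Rescale so that $[\omega]=c_1(M)$. A *space* is a closed connected symplectic six-manifold with this property and a nontrivial semifree Hamiltonian action of $S^1=\mathbb R/\mathbb Z$. The weight-one action on $\mathbb C$ has moment map $|z|^2$. We identify homology and cohomology by Poincaré duality.

Normalize the moment map $H$ so that the equivariant class of $\omega$ is the equivariant first Chern class. Let $M_t=H^{-1}(t)/S^1$, with reduced form $\omega_t$, and let $e_t$ be the Euler class of $H^{-1}(t)\to M_t$. Restricting the equivariant classes to a fixed point $p$ and to a regular level gives
$$H(p)=-\sum(\text{weights at }p),\qquad [\omega_t]=c_1(M_t)-te_t. \tag{1}$$

All weights are $0$ or $\pm1$. So the nonextremal fixed components are points at levels $\pm1$ and surfaces at level $0$. The maximum has complex codimension $T:=\max H\in\{1,2,3\}$. Reversing the action exchanges the two ends, so we usually discuss only $t\ge0$. An *isomorphism* is an equivariant symplectomorphism preserving $H$.

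**Critical levels.** We recall the standard description [GS]. Let $c\in\{-1,0\}$ be an interior value and $F$ the fixed set at that level. Its normal bundle is $L\oplus W$, where $L$ is a line bundle of weight $-1$ and $W$ has weight $1$. Fix a local model
$$\omega=\omega_F+d(\lambda_L+\lambda_W),\qquad H=c-|l|^2+|w|^2,$$
where $\lambda_L,\lambda_W$ are the fibrewise Liouville forms, extended by unitary connections. In the coordinates
$$(s,w,t)\longmapsto\big(\sqrt{|w|^2+c-t}\;s,\;w\big),\qquad s\in L,\ |s|=1,$$
the reduced spaces, their forms and their circle bundles extend smoothly from $t<c$ to $t=c$.

Thus $M_c$ is a symplectic manifold containing $F$, with normal coordinate $v=s\otimes w\in L\otimes W$. It carries a circle bundle $P$, equal to $H^{-1}(c)$ away from $F$ and to the unit circle bundle of $L$ over $F$. We write $e_c$ for its Euler class. For $c=1$ we reverse the action. For $c=0$ both sides give the same $M_0$. At a regular level we put $F=\emptyset$ and $P=H^{-1}(c)$.

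**Wall crossing.** For $|t|<1$ the lattices $H^2(M_t;\mathbb Z)$ are identified with $\Lambda=H^2(M_0;\mathbb Z)$, and they have a common first Chern class $c_1$. Let $Z\subset M_0$ be the fixed surface, possibly empty or disconnected. Let $e_\pm$ be the Euler classes just above and below $0$, and put
$$a_t=c_1-te_\pm\qquad\text{for all }\pm t\ge0 .$$
Then $[\omega_t]=a_t$ for $|t|<1$, and
$$e_+-e_-=[Z],\qquad\text{that is,}\qquad a_{-1}+a_1+[Z]=2c_1. \tag{2}$$

If $T>1$, then $M_{1-\varepsilon}$ is the blow-up of $M_1$ at the fixed points of level $1$. Its exceptional classes $C_j$ satisfy $a_1\cdot C_j=0$. For $1\le t<T$ we have $H^2(M_t;\mathbb Z)=\{C_j\}^\perp\subset\Lambda$, and $c_1(M_t)$ and $[\omega_t]$ are the orthogonal projections of $c_1$ and $a_t$.

These identifications are restriction maps from the orbit space of a neighbourhood of a level. Hence isomorphisms respect them.

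If the minimum is a point, $M_0$ is a blow-up of $\mathbb P^2$ with $c_1^2=[\omega_0]^2>0$. So it is diffeomorphic to a del Pezzo surface. (By [OO] this conclusion holds for every space; we need that only in §6.) Using (A), identify $M_0$ with a del Pezzo surface $S$ carrying a Kähler form in the class $c_1$.

Recall that the ample cone of a del Pezzo surface depends only on its lattice and $c_1$. Also, every class $C$ with $C^2=-1$ and $c_1\cdot C=1$ is the class of a $(-1)$-curve.

**Lemma 2.** *If $T=1$, then $a_1$ is ample. If $T>1$, let $\pi:S\to S'$ contract the disjoint $(-1)$-curves in the classes $C_j$. Then one of the following holds:*

- *$T=3$, $S'=\mathbb P^2$ and $\pi_*a_3=0$;*
- *$T=2$, the maximum is a sphere of area $b\ge1$, $S'$ is $\mathbb P^1\times\mathbb P^1$ or $\mathbb F_1$, and $\pi_*a_2=bR$, where $R$ is the fibre class of a ruling.*

*In both cases $\pi_*a_t$ is ample for $0\le t<T$, and the $C_j$ are exactly the $(-1)$-classes orthogonal to $a_1$.*

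*For every $T$, the class $a_1$ is nef with $a_1^2>0$, the class $a_t$ is ample for $0\le t<1$, and $a_T$ is effective.*

*Proof.* If $T=1$, apply (A) to the maximum, whose symplectic class is $a_1$.

Otherwise $M_{T-\varepsilon}$ is the projectivized normal bundle of the maximum. As $t\to T$, the class $[\omega_t]$ tends to the pullback of the symplectic class of the maximum. This settles $T=3$. If $T=2$, the maximum is a sphere because $M_{T-\varepsilon}$ is simply connected. So $b_2(S')=2$. The fibre class has square $0$ and Chern number $2$, so it is the class of a ruling.

The remaining claims follow from
$$\pi_*a_t=(1-t/T)\,c_1(S')+(t/T)\,\pi_*a_T,\qquad a_t=\pi^*\pi_*a_t+(t-1)\sum C_j.\qquad\square$$

## 3. The middle level

**Lemma 3.** *If the minimum is a point, then $S$ is toric. Moreover, $Z$ is a union of spheres or a surface of degree three in $S=\mathbb P^2$.*

*Proof.* Let $\Sigma$ be a component of $Z$, of genus $g$. Its area $c_1\cdot\Sigma$ is positive. Adjunction and Riemann–Roch give
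$$\chi(\mathcal O(\Sigma))=c_1\cdot\Sigma+g,\qquad \chi(\mathcal O(\Sigma-c_1))=g.$$
Both line bundles have $h^2=0$, since their Serre duals have negative degree. Hence
$$[Z]\text{ is effective, and so is }[Z]-c_1\text{ if some component has }g>0. \tag{3}$$

By Lemma 2 for the reversed action, $S$ is a blow-up of $\mathbb P^2$, with line class $u$ and exceptional classes $E_1,\dots,E_k$, and $a_{-1}=2u$. So (2) reads
$$a_1+[Z]=4u-2\sum E_i .$$
If $k\ge4$, the nef conic class $Q=2u-E_1-\dots-E_4$ is orthogonal to the right side. But $Q\cdot Z\ge0$, and $Q\cdot a_1>0$ by the Hodge index theorem. Thus $k\le3$, and $S$ is toric.

If some $g>0$, then $[Z]-c_1=u-\sum E_i-a_1$ is effective, so $u\cdot a_1\le1$. As $a_1$ is integral, nef and of positive square, $a_1=u$. Then $-\sum E_i$ is effective. So $k=0$ and $[Z]=3u$. $\square$

**Lemma 4.** *Let $Z\subset S$ be a disjoint union of symplectic spheres, or a symplectic surface of degree three in $\mathbb P^2$. Then $[Z]$ is represented by a smooth complex curve, possibly empty or disconnected, and $Z$ is Hamiltonian isotopic to every such curve.*

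*Proof.* An isotopy of symplectic surfaces is induced by a Hamiltonian isotopy [ST, Introduction]. The smooth curves in a given class form a Zariski open subset of one linear system, so they are mutually isotopic. It therefore suffices to isotope $Z$ to some complex curve. For the cubic this is (C). For spheres we use Gromov's continuity argument.

Let $Z_j$ be the components and put $d_j=c_1\cdot Z_j\ge1$, so that $Z_j^2=d_j-2$. Choose a tame almost complex structure $J$ making $Z$ holomorphic, and choose $d_j-1$ points on each $Z_j$.

Call a pair consisting of a tame $J$ and a configuration of distinct points *good* if no simple $J$-sphere of Chern number $d$ passes through $d$ of the points. The excluded spheres have index $-2$. So generic pairs are good, and any two good pairs are joined by a path of good pairs. The complex structure of $S$ with very general points is good, because rational curves of anticanonical degree $d$ move in families of complex dimension at most $d-1$.

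Every nonconstant sphere has positive Chern number, since $[\omega_0]=c_1$. Hence, for a good pair, a reducible or multiply covered genus-zero stable curve in the class $Z_j$ contains at most $d_j-2$ of the points. A stable curve in this class through the $d_j-1$ assigned points is therefore a simple sphere. It is embedded by adjunction, unique by positivity of intersections, and regular by automatic transversality [HLS].

By regularity, $Z$ persists when we perturb the initial pair to a good one. By regularity and Gromov compactness, it continues along a good path to the complex structure of $S$. Two components could meet only by coinciding. They would then have square $0$, giving a sphere of Chern number $2$ through two of the points. This is excluded. $\square$

## 4. Uniqueness

**Proposition 5.** *Let $M,M'$ be spaces whose moment maps have the same range, with $b_2(M_0)\le5$. Suppose a symplectomorphism $M_0\to M_0'$ takes $Z$ to $Z'$ and matches the classes $e_-$. Then $M\cong M'$.*

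We construct isomorphisms near each level and glue them. Both steps use the following form of Moser's argument, which also holds equivariantly.

**(N)** Let $g$ be a germ of a symplectomorphism along a compact submanifold $Y$, fixing $Y$ pointwise. Suppose $dg|_Y$ is homotopic to the identity through symplectic bundle automorphisms fixing $TY$. Then near $Y$ the map $g$ is the time-one map of a Hamiltonian isotopy fixing $Y$.

To see this, realize the homotopy by an isotopy of germs from the identity to $g$. Make it symplectic by Moser's argument with parameters, which leaves the endpoints unchanged. Its vector field vanishes on $Y$, so it is Hamiltonian near $Y$.

**Lemma 6.** *Let $c$ be an interior value. Let $\phi:M_c\to M'_c$ be a symplectomorphism taking $F$ to $F'$ and matching the classes $e_c$. Then there is an isomorphism between neighbourhoods of the levels that equals $\phi$ on $F$ and induces a map $M_c\to M'_c$ isotopic to $\phi$. It is linear near isolated fixed points.*

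*Proof.* Lift $\phi$ to a bundle isomorphism $\tilde\phi:P\to P'$. Over $F$ this identifies $L$ with $L'$. The normal derivative of $\phi$ is homotopic to a unitary map $L\otimes W\to L'\otimes W'$, which then identifies $W$ with $W'$.

The two local models now differ only in their connections. So their Liouville forms differ by $|l|^2\alpha+|w|^2\beta$ with $\alpha,\beta\in\Omega^1(F)$. Moser's argument with this primitive gives an isomorphism $\Psi$ near $F$, whose derivative along $F$ is our linear identification. The primitive descends to the smooth form $|v|^2(\alpha+\beta)$ on $M_c$. Hence $\Psi$ induces a smooth symplectomorphism $\psi$ near $F\subset M_c$.

By (N), we can isotope $\phi$ to equal $\psi$ near $F$, keeping $\tilde\phi$ unchanged over $F$. On a punctured neighbourhood of $F$, the lifts $\tilde\phi$ and $\Psi$ then differ by a circle-valued function that tends to the identity at $F$. Cutting off its logarithm, we may assume that they agree near $F$.

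Choose invariant vector fields with $dH=1$ off the fixed sets, matched by $\Psi$ near $F$. Extend $\tilde\phi$ along their flows. This gives an equivariant $H$-preserving diffeomorphism between neighbourhoods of the levels, equal to $\Psi$ near $F$.

The form $\omega$ and the pullback of $\omega'$ agree near $F$. They also have the same moment map and the same restriction to the level. So the segment between them is nondegenerate near the level. Moser's argument, relative to the level and to a neighbourhood of $F$, finishes the proof. $\square$

*Proof of Proposition 5.* The given map matches $c_1$ and $e_\pm$. By Lemma 2 it also matches the exceptional classes at levels $\pm1$. It therefore induces isometries $\theta_t$ between the lattices of all four-dimensional reduced spaces, matching Chern, symplectic and Euler classes. Call an isomorphism over an interval of moment values *marked* if it induces the $\theta_t$.

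*A marked isomorphism exists near every level.* At level $0$, use Lemma 6. At another interior level $c$, realize $\theta_c$ by a symplectomorphism using (A). Move the fixed points, if any, by a Hamiltonian isotopy so that they correspond as their exceptional classes do. Then apply Lemma 6.

At an extremum, use the equivariant symplectic neighbourhood theorem. If the extremum is four-dimensional, (A) gives a symplectomorphism inducing $\theta_c$, and the Euler class determines the normal bundle. If it is a sphere, Lemma 2 determines its area $b$, and its normal bundle has degree $b-2$. Near a sphere or a point any isomorphism is marked, because $c_1(M_t)$ and $e_t$ span $H^2(M_t;\mathbb Q)$ by Lemma 2.

*Marked isomorphisms can be glued.* Let $\Phi,\Psi$ be marked and defined near a regular level $Y=H^{-1}(s)$. We claim that near $Y$ the map $g=\Phi^{-1}\Psi$ is the time-one map of an invariant time-dependent Hamiltonian $K$.

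By (B), the map induced by $g$ on $M_s$ is Hamiltonian. Lifting that Hamiltonian, we reduce to the case where $g|_Y$ is a gauge transformation $M_s\to\mathbb R/\mathbb Z$. This lifts to a real function $h$, since $M_s$ is simply connected. Extending $h$ invariantly and using the flow of $(H-s)h$, we reduce to $g|_Y=\mathrm{id}$.

Along $Y$, the derivative of $g$ is now a symplectic map fixing a hyperplane. So it has the form $\mathrm{id}+\rho\,dH\otimes\xi$, where $\xi$ generates the action. Scaling $\rho$ to zero and applying (N) proves the claim.

Invariant Hamiltonians preserve $H$. Let $\chi$ be a cutoff function that rises from $0$ to $1$ in a short interval around $s$, and let $\tilde g$ be the time-one map of $\chi(H)K$. Then $\Phi\tilde g$ is marked, equals $\Phi$ below that interval, and equals $\Psi$ above it.

Finally, cover the range of $H$ by finitely many intervals carrying marked isomorphisms, and glue successively at regular values. $\square$

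## 5. The Fano model

Suppose that $S$ is toric and that $[Z]$ is represented by a smooth complex curve. Let $D_1,\dots,D_n$ be the boundary divisors in cyclic order, so that $c_1=\sum D_i$.

The torus $G=\operatorname{Hom}(\Lambda,S^1)$ acts on $\mathbb C^n$ with weights $D_i$. We have $S=U/G_{\mathbb C}$, where $z\in U$ if the $D_i$ with $z_i=0$ have a common point. Our curve is defined by a homogeneous polynomial $f(z)$ of weight $[Z]$, with $f=1$ if $Z=\emptyset$. We need one standard fact about smooth projective toric surfaces, which can be read off the moment polygon.

**(∗)** If $\sum r_iD_i$ is ample and all $r_i\ge0$, then the $D_i$ with $r_i=0$ have a common point. Conversely, if we omit divisors having a common point, the remaining ones generate $H^2(\,\cdot\,;\mathbb Z)$, and every ample class is a strictly positive combination of them.

Let $G\times S^1$ act on $\mathbb C^{n+2}$, with weight $(D_i,0)$ on $z_i$, weight $(e_+,1)$ on $x$, and weight $(-e_-,-1)$ on $y$. The moment map is
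$$\mu=\sum|z_i|^2D_i+|x|^2e_+-|y|^2e_-,\qquad H=|x|^2-|y|^2 .$$
By (2), the hypersurface $V=\{xy=f(z)\}$ is invariant. Define
$$X=\big(V\cap\mu^{-1}(c_1)\big)/G .$$
If $T=1$, replace this by its symplectic cut [L] below level $1$. That is, add a coordinate $\zeta$, impose $H+|\zeta|^2=1$, and divide by the corresponding circle. Cut likewise at $-1$ if the minimum of $M$ is four-dimensional.

For example, $S=\mathbb P^2$, $e_\pm=\pm u$ and $T=3$ give the quadric $xy=f(z)$ in $\mathbb P^4$.

**Proposition 7.** *$X$ is a Kähler Fano threefold with a holomorphic circle action, and it is a space with the same moment range as $M$. The manifold $X_0$ is diffeomorphic to $S$, and there is an isometry $H^2(X_0;\mathbb Z)\cong\Lambda$ matching $c_1$ and $e_\pm$.*

*Proof.* Take $(z,x,y)\in V\cap\mu^{-1}(c_1)$ with $t=H\ge0$, and with $t\le1$ if $T=1$. The case $t\le0$ is symmetric. The moment equation reads
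$$a_t=\sum|z_i|^2D_i+|y|^2[Z].$$
If $y\ne0$, then $x\ne0$, so some monomial of $f$ is nonzero at $z$. Its exponents express $[Z]$ as a nonnegative combination of the $D_i$ with $z_i\ne0$. So in all cases
$$a_t=\sum r_iD_i,\qquad r_i\ge|z_i|^2,\qquad r_i>0\iff z_i\ne0. \tag{4}$$
Let $\Lambda_z\subset\Lambda$ be generated by the $D_i$ with $r_i>0$.

**Step 1.** *We have $t\le T$. Moreover, either $\Lambda_z=\Lambda$, or $t\ge1$ and $\Lambda=\Lambda_z\oplus\mathbb Ze_+$.*

If $a_t$ is ample, (∗) gives $\Lambda_z=\Lambda$. By Lemma 2 we may therefore assume $T>1$ and $t\ge1$. For the second alternative it suffices to show that $\Lambda_z=C^\perp$ for an integral class $C$ with $c_1\cdot C=t$. Indeed, $a_t\cdot C=0$ then gives $e_+\cdot C=1$.

Each curve contracted by $\pi$ is a boundary divisor $D_j$. The equation $a_t\cdot D_j=1-t$ says
$$r_j=r_{j-1}+r_{j+1}+t-1. \tag{5}$$

Suppose $r_j=0$ for some contracted $D_j$. Then $t=1$ and $r_{j\pm1}=0$. By (∗) on $S'$, all other uncontracted divisors have $r_i>0$. Every other contracted divisor meets one of these, so it has $r_i>0$ by (5). Thus $\Lambda_z\subset D_j^\perp$, and $\Lambda=\Lambda_z+\mathbb ZD_{j+1}$ by (∗). Hence $\Lambda_z=D_j^\perp$, as required.

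Suppose instead that $r_j>0$ for all contracted $D_j$. Let $C$ be the pullback of a line if $T=3$, and of $R$ if $T=2$. It is nef, $c_1\cdot C=T$, and $a_t\cdot C=T-t$. So $t\le T$. If $t<T$, then (∗) on $S'$ gives $\Lambda_z=\Lambda$. If $t=T$, then $\sum r_i\pi_*D_i$ is $0$ or $bR$. Its support is accordingly empty, or consists of one or two fibres. In either case $\Lambda_z=C^\perp$.

**Step 2.** *$X$ is a closed Kähler threefold with a semifree holomorphic action.*

Pairing (4) with $c_1$ bounds $z$. The equations $xy=f(z)$ and $H=t$ then bound $x$ and $y$. So $X$ is compact.

A singular point of $V$ has $x=y=f=df=0$. On our level set this forces $t=0$, hence $z\in U$ by (∗). That contradicts the smoothness of the curve.

If $\Lambda_z=\Lambda$, the stabilizer of our point in $G\times S^1$ is trivial, unless $x=y=0$, when it is $\{1\}\times S^1$. Otherwise $x\ne0$, and by Step 1 each element of $S^1$ combines with exactly one element of $G$ to fix $z$ and $x$. This pair also fixes $y=f(z)/x$.

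So $G$ acts freely, and each point of the quotient is either free or fixed for the circle. At a cut level $a_t$ is ample, so the circle acts freely there. Thus $X$ is a smooth Kähler quotient with a semifree holomorphic action. It is connected because $V$ is irreducible.

**Step 3.** *$X$ is monotone and $H$ is normalized.*

The residue of $dz_1\wedge\dots\wedge dz_n\wedge dx\wedge dy/(xy-f)$ is a holomorphic volume form of weight $(c_1,0)$ on the smooth part of $V$. So the equivariant first Chern class there equals the equivariant class of the Kähler form with moment map $(\mu-c_1,H)$. This equality descends to the quotient. A cut preserves it, because for the added circle both the level and the weight of the volume form are $1$. In particular $c_1(X)$ is a Kähler class, so $X$ is Fano.

**Step 4.** *The range and the middle level.*

By the Kempf–Ness criterion, a complex orbit meets $(\mu,H)^{-1}(c_1,t)$, in a single compact orbit, whenever
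$$(c_1,t)=(a_t,0)+t(e_+,1)$$
is interior to the cone spanned by the weights of its nonzero coordinates.

For $0<t<T$, the class $a_t$ is a strictly positive combination of all the $D_i$, because $a_0=\sum D_i$ and $a_T$ is effective. So these levels are nonempty, and $\max H=T$ on $X$.

For $0<t<1$, (∗) and (4) show that the orbits in $V$ meeting the level are exactly those with $z\in U$ and $x\ne0$. Since $y=f(z)/x$, the map $(z,x,y)\mapsto[z]$ induces a biholomorphism $X_t\to S$. The coordinate $x$ identifies the Euler class with $e_+$. The same argument gives $e_-$ for $-1<t<0$. These identifications agree across $0$, because the map to $S$ is defined on all of $\{|H|<1\}$. $\square$

*Proof of Theorem 1.* Reversing the action if necessary, assume that the minimum is a point. By Lemmas 3 and 4, the model $X$ is defined. Its minimum is at level $-3$, so it is also a point.

By (A), the isometry in Proposition 7 is induced by a symplectomorphism $X_0\cong S=M_0$. Both fixed surfaces lie in the class $e_+-e_-$. By Lemmas 3 and 4, both are Hamiltonian isotopic to $\{f=0\}$. Proposition 5 now gives $M\cong X$. Undoing the rescaling finishes the proof. $\square$

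## 6. Supplement: arbitrary extrema

This section is not needed for Theorem 1.

**Theorem 8** (Cho [C1, C2]). *Theorem 1 holds for every nontrivial semifree Hamiltonian action, with no hypothesis on the extrema.*

*Proof.* Let $d=c_1^2$ be the degree of $S$. By (2),
$$c_1\cdot a_{-1}+c_1\cdot a_1+c_1\cdot Z=2d. \tag{6}$$
By Lemma 2, $c_1\cdot a_{\pm1}$ is $6$ if the corresponding extremum is a point, and $4+b$ if it is a sphere of area $b$. Otherwise $a_{\pm1}$ is ample and integral.

*Suppose $d\ge6$, so that $S$ is toric.* The proof of Theorem 1 applies once the conclusion of Lemma 4 is known for all such spaces. We may assume that $Z$ has a component of positive genus. Then (3) and (6) give $c_1\cdot a_{-1}+c_1\cdot a_1\le d$.

If $S$ is neither $\mathbb P^2$ nor $\mathbb P^1\times\mathbb P^1$, every ample integral class has degree at least $5$, so this is impossible. On $\mathbb P^2$ both terms are at least $3$, so $Z$ has degree at most four. On $\mathbb P^1\times\mathbb P^1$ both are at least $4$, so $Z$ is connected of bidegree $(2,2)$. Such symplectic surfaces are isotopic to complex curves [ST, Theorems B and C, and the remark after Theorem B].

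*Suppose $d\le5$.* The $(-1)$-curves generate the cone of curves. So for an ample integral class $a$ the class $a-c_1$ is nef, and $c_1\cdot a\ge d$, with equality only for $a=c_1$. Both terms $c_1\cdot a_{\pm1}$ are therefore at least $d$, and (6) forces equality and $Z=\emptyset$. Since $a_{-1}+a_1=2c_1$, only two cases remain.

(i) Both extrema are four-dimensional and $e_\pm=0$. Then $M$ is the cut at both ends of $S\times S^1\times[-1,1]$, with cohomologous reduced forms. Make these forms constant by Moser's argument. The symplectic form becomes $\omega_0+dt\wedge\alpha_t$, where the $\alpha_t$ are flat connections. As $S$ is simply connected, a gauge transformation trivializes them. So $M\cong S\times\mathbb P^1$.

(ii) We have $d=5$, and both extrema are spheres of area $1$. Then $c_1(S')+R=2\pi_*a_1$ is divisible by two. So $S'=\mathbb F_1$ and $a_1=2u-E_1$ in a standard basis. This determines $e_\pm$. By (A) and Proposition 5, there is at most one such space.

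To realize it, act on $\mathbb P^3$ with weights $(1,1,0,0)$, and blow up three disjoint lines that meet both fixed lines. The blow-up embeds in $\mathbb P^3\times(\mathbb P^1)^3$ with anticanonical bundle $\mathcal O(1,1,1,1)$, so it is Fano. Its fixed set consists of two extremal spheres and three points of each type $\pm(-1,1,1)$. With an invariant anticanonical Kähler form it is a space with $d=5$, so it belongs to case (ii). $\square$
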